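\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Connected Baranyai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda K_n^h$ be the hypergraph on $n$ vertices in which each $h$-set is an edge $\lambda$ times. Bahmanian proved that the obvious divisibility and degree-sum conditions suffice for splitting $\lambda K_n^h$ into regular factors of prescribed degrees, with every factor of degree at least two connected. We give a short, self-contained proof of this theorem. It consists of one recoloring step at a pair of vertices and one extremal choice, and its only tool is that a union of two matchings is bipartite. Baranyai's theorem is not assumed; it is obtained along the way.
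\end{abstract}

\maketitle

\section{Introduction}

A \emph{hypergraph} $\mathcal G=(V,E)$ consists of a finite set $V$ of vertices and a finite family $E$ of nonempty subsets of $V$, called edges. A set may occur several times in $E$, and its copies count as different edges. The \emph{degree} of a vertex is the number of edges containing it. We call $\mathcal G$ \emph{$r$-regular} if all degrees equal $r$, and \emph{almost regular} if no two degrees differ by more than one. An \emph{$(r_1,\dots,r_k)$-factorization} of $\mathcal G$ is a partition of $E$ into $E_1,\dots,E_k$ such that each \emph{factor} $(V,E_i)$ is $r_i$-regular. For positive integers $\lambda$ and $n>h$, we write $\lambda K_n^h$ for the hypergraph on an $n$-set $V$ having $\lambda$ copies of every $h$-subset of $V$, and we omit $\lambda$ when it is $1$. The starting point of the subject is the following result.

\begin{theorem}[Baranyai \cite{Bar}]\label{baranyai}
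Whenever positive integers $a_1,\dots,a_k$ add up to $\binom nh$, the hypergraph $K_n^h$ decomposes into almost regular spanning sub-hypergraphs with $a_1,\dots,a_k$ edges.
\end{theorem}

Motivated by the wreath conjecture, Katona asked for factorizations of $K_n^h$ whose factors are connected (see \cite{Bah14}). That conjecture has recently been proved for fixed $h$ and large $n$ \cite{BahW,FL}. Katona's question was answered earlier, for all $n$, by the theorem that we reprove here.

\begin{theorem}[Bahmanian \cite{Bah14}]\label{main}
Let $r_1,\dots,r_k$ be positive integers. Then $\lambda K_n^h$ has an $(r_1,\dots,r_k)$-factorization if and only if
\begin{equation}\label{cond}
h\mid r_in \quad (1\le i\le k) \qquad\text{and}\qquad \sum_{i=1}^k r_i=\lambda\binom{n-1}{h-1}.
\end{equation}
If \eqref{cond} holds and $h\ge2$, then there is such a factorization in which all factors with $r_i\ge2$ are connected.
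\end{theorem}

The hypothesis $h\ge 2$ is implicit in \cite{Bah14}; when $h=1$ no factor is connected. Taking $h=2$, $\lambda=1$ and all $r_i=2$ gives Walecki's theorem that complete graphs of odd order decompose into Hamiltonian cycles.

The proof in \cite{Bah14} starts from a single amalgamated vertex and detaches the other vertices from it one at a time. Each step applies Nash-Williams' lemma on two laminar families \cite{NW}, and the induction maintains five conditions, one of which concerns the so-called wings at the amalgamated vertex. The later proofs in \cite[Theorem 5.1]{BahI} and \cite[Theorem 3.1]{BahII} deduce the result from a general detachment theorem, which is established in \cite{BahI} by the same method. Our proof needs no laminar families, flows, or induction on detachments. We work with colorings of $\lambda K_n^h$ itself, and show that one which minimizes a simple quantity already has all the required properties.

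Several ingredients come from earlier work. Improving a coloring by exchanging edges at interchangeable vertices is the method of Bryant's elementary proof of Theorem \ref{baranyai} \cite{Bry}, which concerns degrees and not connectivity. For graphs, switches that pair the edges at two vertices along paths in each color class were used by Bryant, Horsley and Maenhaut \cite{BHM}, and Hilton and Johnson \cite{HJ} gave an algorithm for factorizations of $K_n$ with prescribed degrees and edge-connectivities. The reason that our recoloring preserves connectivity is the observation behind the wing criterion \cite[Lemma 2.1]{Bah14}. What we add is that a single well-chosen pair of edges in each color enforces this criterion, so that one step improves degrees and connectivity together. No result of these papers is used below. The recoloring step is given in Section \ref{prelim}, and Theorem \ref{main} is proved in Section \ref{proof}.

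It remains to fix some notation. The \emph{incidence graph} of $(V,E)$ is the bipartite graph whose \emph{nodes} are the members of $V$ and of $E$, with $x\in V$ adjacent to $e\in E$ when $x\in e$. A hypergraph is \emph{connected} if its incidence graph is. A \emph{coloring} of $\lambda K_n^h$ is any assignment of colors $1,\dots,k$ to its edges. Given a coloring, let $\mathcal G_i$ be the hypergraph on $V$ formed by the edges of color $i$, and let $d_i(x)$ be the degree of $x$ in $\mathcal G_i$. Let $B_i$ be the incidence graph of $\mathcal G_i$, and let $c_i$ be the number of components of $B_i$, isolated nodes included. For a second coloring we use the same symbols with primes.

\section{Preliminaries}\label{prelim}

A \emph{matching} on a finite set $D$ is a collection of disjoint $2$-subsets of $D$. If $M$ and $N$ are matchings on $D$, then the graph $(D,M\cup N)$ is bipartite, since each of its cycles alternates between $M$ and $N$. We use this to redistribute the edges at two vertices.

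\begin{lemma}\label{switch}
For every coloring of $\lambda K_n^h$ and any two distinct vertices $u,v$, there is a second coloring, with the same number of edges of each color, such that for every $i$:
\begin{itemize}
\item[(a)] $d_i'(x)=d_i(x)$ for $x\notin\{u,v\}$, and $|d_i'(u)-d_i'(v)|\le1$;
\item[(b)] $c_i'\le c_i$, and the inequality is strict if $u$ lies on a cycle of $B_i$ and $v$ lies in a different component of $B_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the set of edges that contain exactly one of $u$ and $v$. Call two distinct edges of $D$ \emph{linked} if they have the same color $i$ and lie in the same component of $B_i-u-v$. We define two matchings on $D$.
\begin{itemize}
\item For each $(h-1)$-set $X\subseteq V\setminus\{u,v\}$, pair the $\lambda$ copies of $X\cup\{u\}$ with the $\lambda$ copies of $X\cup\{v\}$. These pairs form a matching $M$ that covers $D$.
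\item For each color $i$, divide the edges of color $i$ in $D$ into pairs, with at most one edge left over. If there is a linked pair of color $i$, begin with such a pair; the other pairs are arbitrary. These pairs form a matching $N$.
\end{itemize}
As $(D,M\cup N)$ is bipartite, there is a map $\varphi\colon D\to\{u,v\}$ that takes both values on every pair of $M\cup N$. Replace each $e\in D$ by
\[
(e\setminus\{u,v\})\cup\{\varphi(e)\},
\]
keeping its color, and leave all other edges alone. Each pair of $M$ still consists of one copy of $X\cup\{u\}$ and one of $X\cup\{v\}$. So the result is again a coloring of $\lambda K_n^h$, with as many edges of each color as before. Only the degrees of $u$ and $v$ can have changed, and each pair of $N$ now has one edge at $u$ and one at $v$. This gives (a).

To prove (b), regard each replaced edge as the same node as its replacement. Identifying $u$ with $v$ turns $B_i$ and $B_i'$ into the same graph, say with $t$ components. Thus $c_i=t$ if $B_i$ has a $u$--$v$ path, and $c_i=t+1$ otherwise; the same holds for $c_i'$ and $B_i'$. It is therefore enough to find a $u$--$v$ path in $B_i'$ whenever $B_i$ contains a $u$--$v$ path or a cycle through $u$ that avoids $v$.

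If an edge of color $i$ contains both $u$ and $v$, then it is unchanged and provides the path. Otherwise all neighbors of $u$ and $v$ in $B_i$ belong to $D$. Deleting $u$ and $v$ from the given path, or $u$ from the given cycle, then leaves a path in $B_i-u-v$ whose ends are two distinct members of $D$. So color $i$ has a linked pair, and hence $N$ contains a linked pair $\{e,f\}$ of color $i$. The nodes $e$ and $f$ are joined by a path in $B_i-u-v=B_i'-u-v$. In $B_i'$, one of them is adjacent to $u$ and the other to $v$, which gives the required path.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

The conditions \eqref{cond} are necessary, because an $r_i$-regular factor has $r_in/h$ edges and every vertex of $\lambda K_n^h$ has degree $\lambda\binom{n-1}{h-1}$. The rest of Theorem \ref{main} is a special case of the next statement, which also contains Theorem \ref{baranyai}.

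\begin{theorem}\label{strong}
Let $a_1,\dots,a_k$ be positive integers with sum $\lambda\binom nh$. Then $\lambda K_n^h$ has a coloring such that, for every $i$, the hypergraph $\mathcal G_i$ is almost regular with $a_i$ edges, and $B_i$ is connected or is a forest.
\end{theorem}

\begin{remark}
To deduce Theorem \ref{main}, assume \eqref{cond} and put $a_i=r_in/h$. These are integers with sum $\frac nh\lambda\binom{n-1}{h-1}=\lambda\binom nh$, so Theorem \ref{strong} applies. Each $\mathcal G_i$ is almost regular and its average degree is the integer $r_i$, so it is $r_i$-regular. If $r_i\ge2$ and $h\ge2$, then every node of $B_i$ has degree at least two. Hence $B_i$ is not a forest, and so it is connected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{strong}]
Among all colorings with $a_i$ edges of color $i$ for every $i$, choose one that minimizes
\[
\Phi=\sum_{i=1}^k\Bigl(c_i+\sum_{x\in V}d_i(x)^2\Bigr).
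\]
Apply Lemma \ref{switch} to any two distinct vertices $u,v$. The degree sum of $\mathcal G_i$ remains $ha_i$, so by (a) the numbers $d_i'(u)$ and $d_i'(v)$ divide the total $d_i(u)+d_i(v)$ as equally as possible. Therefore $\sum_x d_i(x)^2$ does not increase, and it decreases if $|d_i(u)-d_i(v)|\ge2$. By (b), $c_i$ does not increase either. Since $\Phi$ is minimum, none of these $2k$ quantities can decrease, whatever the choice of $u$ and $v$.

In particular $|d_i(u)-d_i(v)|\le1$ for all $i,u,v$, so each $\mathcal G_i$ is almost regular. Suppose that some $B_i$ is disconnected and contains a cycle. Every cycle and every component of $B_i$ meets $V$, so we can choose $u\in V$ on the cycle and $v\in V$ in another component. For this choice $c_i$ decreases by (b), a contradiction.
\end{proof}

The same coloring also gives the almost regular version of Theorem \ref{main} proved in \cite[Theorem 5.1]{BahI}.

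\begin{corollary}
In Theorem \ref{strong}, $\mathcal G_i$ is connected if and only if $(h-1)a_i\ge n-1$.
\end{corollary}

\begin{proof}
The graph $B_i$ has $n+a_i$ nodes and $ha_i$ edges. If it is connected, then $ha_i\ge n+a_i-1$. If it is not, then it is a forest with at least two components, and $ha_i\le n+a_i-2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bah14} A. Bahmanian, Connected Baranyai's theorem, \emph{Combinatorica} 34 (2014), 129--138; arXiv:1909.09643.

\bibitem{BahI} A. Bahmanian, Connected fair detachments of hypergraphs I, \emph{Combinatorica} 46 (2026); arXiv:2009.09674.

\bibitem{BahII} A. Bahmanian, Connected fair detachments of hypergraphs II, arXiv:2610.07287.

\bibitem{BahW} A. Bahmanian, Asymptotic wreath decompositions, arXiv:2612.40604.

\bibitem{Bar} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, Amsterdam, 1975, 91--108.

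\bibitem{Bry} D. Bryant, On almost-regular edge colourings of hypergraphs, \emph{Electron. J. Combin.} 23(4) (2016), P4.7.

\bibitem{BHM} D. Bryant, D. Horsley and B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, \emph{J. Combin. Theory Ser. B} 93 (2005), 67--72.

\bibitem{FL} L. Fan and Y. Lu, The hypergraph Oberwolfach problem and the wreath conjecture, arXiv:2612.36882.

\bibitem{HJ} A. J. W. Hilton and M. Johnson, An algorithm for finding factorizations of complete graphs, \emph{J. Graph Theory} 43 (2003), 132--136.

\bibitem{NW} C. St. J. A. Nash-Williams, Amalgamations of almost regular edge-colourings of simple graphs, \emph{J. Combin. Theory Ser. B} 43 (1987), 322--342.

\end{thebibliography}

\end{document}
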